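\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbbm 1}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\sa}{\mathsf a}
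\newcommand{\sbb}{\mathsf b}
\newcommand{\sd}{\mathsf d}
\newcommand{\sv}{\mathsf v}

\title[The optimal error bound in Mittleman's approach]{The optimal error bound in Mittleman's approach to the Dirac--Fock model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac--Fock model, electron-positron Hartree--Fock model, Mittleman's conjecture, open shells.}
\subjclass[2020]{35Q40, 81Q15, 81V55}

\begin{document}

\begin{abstract}
We determine the size of the difference between the Dirac--Fock ground state energy $E_q$ of $q$ electrons and Mittleman's max-min energy $e_q$. Meng proved that $0\le E_q-e_q\le C\alpha^2/c^4$, where $\alpha$ is the coupling between electrons and $c$ is the velocity of light. We compute the limit of $(E_q-e_q)/\alpha^2$ as $\alpha\to0$, for every nuclear distribution of charge $Z<c/2$, and we prove a matching lower bound of order $\alpha^2/c^4$ for open shells. Meng's bound is therefore optimal, and Mittleman's conjecture $E_q=e_q$ is false. For a point nucleus it fails for every odd $q\ge3$. For lithium-like ions we find a transition: $E_3-e_3\sim\frac{7}{196608}Z^4\alpha^2c^{-4}$ when $\alpha c\to0$, whereas $E_3=e_3$ exactly when $\alpha$ is small and $\alpha c$ is large.
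\end{abstract}

\maketitle

\section{Introduction}

The Dirac--Fock (DF) model is the usual mean-field description of relativistic electrons in atoms and molecules. Its energy is unbounded from below, so a ground state can only be defined once a Dirac sea has been chosen. One may require the electrons to be orthogonal to the sea of their own mean-field operator. This gives the DF ground state energy $E_q$ \cite{ES99,ES01,Sere}. Following Mittleman \cite{Mit}, one may instead fix a sea, minimize the electron-positron Hartree--Fock (ep-HF) energy \cite{BBHS,BFHS}, and maximize the result over the seas. This gives an energy $e_q$. Mittleman's conjecture states that $E_q=e_q$ when the coupling $\alpha$ is small and the velocity of light $c$ is large.

The conjecture holds for closed shells, by Barbaroux, Esteban and S\'er\'e \cite{BES} and Huber and Siedentop \cite{HS}. It holds for one electron, by Barbaroux, Helffer and Siedentop \cite{BHS}. For one electron outside closed shells, it is shown in \cite{BES} that the max-min is not realized by a DF solution together with its own sea. This does not decide whether the two \emph{energies} agree, and Esteban, Lewin and S\'er\'e \cite[Section 4.5]{ELS} record that question as open. The best general result is due to Meng \cite{Meng}:
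\begin{equation}\label{eq:meng}
 e_q\le E_q\le e_q+C\frac{\alpha^2}{c^4}.
\end{equation}
In \cite{Meng2} the bound $O(c^{-4})$ is extended to neutral systems. To our knowledge, no case with $e_q<E_q$ was known, and no open-shell case with $q\ge2$ and $e_q=E_q$.

We show that both cases occur. Theorem \ref{th:limit} replaces \eqref{eq:meng} by an asymptotic equality $E_q-e_q=K(c)\alpha^2+o(\alpha^2)$, valid for all nuclei, all $q$ and all $c>2Z$. Theorem \ref{th:open} shows that $K(c)\ge C^{-1}c^{-4}$ for open shells, apart from some degenerate configurations listed in Remark \ref{rem:left}. Thus \eqref{eq:meng} is optimal and the conjecture is false. Theorem \ref{th:li} treats three electrons around a point nucleus uniformly in both parameters. It gives the exact constant when $\alpha c$ is small, and it shows that the conjecture becomes true when $\alpha c$ is large.

The mechanism is as follows. Projecting a DF ground state away from a given sea lowers its energy, unless the state is already orthogonal to that sea. An open shell has several ground states, related by symmetry; this idea comes from \cite{BES}. We look at their \emph{core} orbitals. These differ by $O(\alpha)$, since the core is polarized by the open shell. After division by $\alpha$, the difference has a component of size $c^{-3}$ in the sea. An admissible change of sea moves this component by only $O(\alpha c^{-2})$. Hence no sea suits all ground states when $\alpha c\ll1$. When $\alpha c\gg1$ there is enough room, and for lithium-like ions we construct suitable seas by an iteration.

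Section \ref{sec:model} contains the definitions and the statements. The three theorems are proved in Sections \ref{sec:exp}, \ref{sec:open} and \ref{sec:li}. The appendices collect the estimates on projectors and orbitals.

\section{The two models, the conjecture and main results}\label{sec:model}

Let $\HH=L^2(\mathbb R^3;\CC^4)$ and let $\D=-ic\,\bm\alpha\cdot\nabla+c^2\beta$ be the free Dirac operator in the standard representation. We write $\bm\sigma$ for the Pauli matrices, and $\beta_\pm=(1\pm\beta)/2$ for the projectors on the upper and lower components. The nuclei are described by a nonnegative measure $\mu$ of mass $Z>0$, and $V=\mu*|x|^{-1}$. The norm of $\HH$ and the operator norm are both written $\|\cdot\|$, and $\|\cdot\|_1$ is the trace norm. The space $X$ consists of the self-adjoint $\gamma$ with
$\|\gamma\|_X:=\|(1-\Delta)^{1/4}\gamma(1-\Delta)^{1/4}\|_1<\infty$.

For a trace class operator $\gamma$ with density $\rho_\gamma$, set
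\[
 W_\gamma u(x)=\int\frac{\rho_\gamma(y)u(x)-\gamma(x,y)u(y)}{|x-y|}\,dy .
\]
For self-adjoint $\gamma$, let
\[
 \D_\gamma=\D-V+\alpha W_\gamma,\qquad P^+_\gamma=\one_{(0,\infty)}(\D_\gamma),\qquad P_\gamma^-=1-P_\gamma^+ .
\]
In particular $\D_0=\D-V$. The DF functional on $X$ is
\[
 \E(\gamma)=\Tr[(\D_0-c^2)\gamma]+\frac\alpha2\Tr(W_\gamma\gamma).
\]

\begin{assumption}\label{ass}
The measure $\mu$, the integer $q\ge1$ and a number $c_0>2Z$ are fixed. We take $c\ge c_0$ and $0<\alpha\le\alpha_0$, with $\alpha_0=\alpha_0(\mu,q,c_0)$ small enough.
\end{assumption}

This is assumed throughout. The letters $C$ and $\kappa$ denote large and small positive constants. They do not depend on $\alpha$, and they depend on $c$ only when $c$ is said to be fixed.

\subsection{The two ground state energies}
Let $\Gamma_q=\{\gamma\in X:0\le\gamma\le1,\ \Tr\gamma\le q\}$. The DF ground state energy is
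\[
 E_q=\inf_{\gamma\in\Gamma_q^+}\E(\gamma),\qquad \Gamma_q^+=\{\gamma\in\Gamma_q:P^+_\gamma\gamma P_\gamma^+=\gamma\}.
\]
For $\alpha$ small it agrees with the older definition by wavefunctions \cite{Meng}. The ep-HF energy of the sea $P_g^-$ and Mittleman's energy are
\[
 e_q^{(g)}=\inf\big\{\E(\gamma):\gamma\in X,\ -P_g^-\le\gamma\le P_g^+,\ P_g^+\gamma P_g^-=0,\ 0\le\Tr\gamma\le q\big\},
 \qquad e_q=\sup_{g\in\Gamma_q}e_q^{(g)} .
\]
The class of seas is discussed in Remark \ref{rem:class}. We use the following known results.

\begin{theorem}[Existence and form of the minimizers]\label{th:known}\leavevmode
\begin{enumerate}
\item[(a)] \cite[Theorem 1.2]{Sere} The infimum $E_q$ is attained. Every minimizer has trace $q$ and is of the form $\gamma_*=\one_{(0,\nu)}(\D_{\gamma_*})+\delta$, with $0\le\delta\le\one_{\{\nu\}}(\D_{\gamma_*})$ and $0<\nu<c^2$.
\item[(b)] \cite[Theorem 2.9]{Meng} For fixed $c>2Z$ and $\alpha$ small, every minimizer is a projector $\gamma_*=\one_{(0,\nu]}(\D_{\gamma_*})$.
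\item[(c)] \cite[Theorems 3.9, 4.3 and 4.6]{BFHS} For $g\in\Gamma_q$, the infimum $e_q^{(g)}$ is attained at a projector of rank $q$ of the form $\gamma=\one_{(0,\nu]}(P_g^+\D_\gamma P_g^+)$.
\end{enumerate}
\end{theorem}

The next statement is Mittleman's conjecture in the form given in \cite{Meng}. In \cite{ELS} it is called the weaker Mittleman conjecture.

\begin{conjecture}\label{conj}
If $\alpha$ is small and $c$ is large, then $E_q=e_q$.
\end{conjecture}

\subsection{The linear problem}
Let $0<\lambda_1\le\lambda_2\le\dots<c^2$ be the positive eigenvalues of $\D_0$ in the gap. Set
\[
 \Pi=\one_{(0,\lambda_q)}(\D_0),\qquad \Pi_F=\one_{\{\lambda_q\}}(\D_0),\qquad F=\Ran\Pi_F,\qquad k=q-\Tr\Pi .
\]
Thus $k$ electrons occupy the last shell $F$, which is open if $k<\dim F$. For $\alpha=0$ the ground state energy is $\E_0=\sum_{i\le q}(\lambda_i-c^2)$. It is attained on the compact manifold $\mathcal G$ of orthogonal projectors $p$ of rank $q$ with $\Pi\le p\le\Pi+\Pi_F$.

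Write $p\in\mathcal G$ as $\sum_{i\le q}\kb{\psi_i}{\psi_i}$ with $\D_0\psi_i=\lambda_i\psi_i$. Let $G_i=(1-p)(\D_0-\lambda_i)^{-1}$, where the inverse is taken to be $0$ on $\ker(\D_0-\lambda_i)$. Define
\begin{gather*}
 \E_1(p)=\frac12\Tr(W_pp),\qquad \E_2(p)=-\sum_{i\le q}\langle W_p\psi_i,G_iW_p\psi_i\rangle,\\
 \Phi_g(p)=\sum_{i\le q}\big\|(\lambda_i+|\D_0|)^{-1/2}P_0^-W_{g-p}\psi_i\big\|^2 .
\end{gather*}
Let $\mathcal M$ be the set of minimizers of $\E_1$ on $\mathcal G$, and let
\begin{equation}\label{eq:K}
 K(c)=\inf_{g\in\Gamma_q}\ \max_{p\in\mathcal M}\Big(\Phi_g(p)-\E_2(p)+\min_{\mathcal M}\E_2\Big)\ge0 .
\end{equation}
None of these objects depends on $\alpha$.

We denote by $\varepsilon_1<\varepsilon_2\le\dots<0$ the eigenvalues of $H^{\rm S}=-\frac12\Delta-V$ on $L^2(\mathbb R^3;\CC)$, and by $f_1>0$ its normalized ground state.

If $\mu$ is radial, then $SU(2)$ acts on $F$ by rotations. If $\mu=Z\delta_0$, the levels of $\D_0$ are labelled by $n\ge1$ and by the total angular momentum $j\le n-\frac12$. By Sommerfeld's formula they are ordered lexicographically in $(n,j)$ for all $c>2Z$. Each consists of two irreducible subshells of dimension $2j+1$ and opposite parities, or of one if $j=n-\frac12$ \cite[Section 7.4]{Th}. In this case $k$ and the angular momentum $j$ of $F$ depend only on $q$.

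\subsection{Main results}

\begin{theorem}[Exact asymptotics of the error]\label{th:limit}
For every $\mu$, every $q$ and every fixed $c>2Z$,
\[
 E_q-e_q=K(c)\,\alpha^2+o(\alpha^2)\qquad\text{as }\alpha\to0 .
\]
Moreover $K(c)\le Cc^{-4}$ for large $c$.
\end{theorem}

The proof is given in Section \ref{sec:exp}.

\begin{theorem}[Failure of Mittleman's conjecture]\label{th:open}
Let $q\ge3$ and assume one of the following.
\begin{enumerate}
\item[(i)] $\mu=Z\delta_0$, and $k$ is not a multiple of $2j+1$.
\item[(ii)] $\mu$ is radial, and for large $c$ the shell $F$ is open and irreducible under $SU(2)$.
\item[(iii)] $\mu$ is arbitrary, $q$ is odd, and $\varepsilon_{(q+1)/2}$ is a simple eigenvalue of $H^{\rm S}$.
\end{enumerate}
Then there is $C$ such that, for all large $c$ and all $\alpha$ below some $\alpha(c)>0$,
\[
 e_q+\frac1C\,\frac{\alpha^2}{c^4}\le E_q\le e_q+C\,\frac{\alpha^2}{c^4}.
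\]
In case {\rm(i)} we have $K(c)>0$ for all $c>2Z$ outside a bounded discrete subset of $(2Z,\infty)$.
\end{theorem}

The proof is given in Section \ref{sec:open}. Case (i) contains every odd $q\ge3$, as well as $q=8,16,20,24,26,\dots$

\begin{theorem}[The transition for lithium-like ions]\label{th:li}
Let $\mu=Z\delta_0$ and $q=3$.
\begin{enumerate}
\item[(a)] As $c\to\infty$ and $\alpha c\to0$,
\[
 E_3-e_3=\Big(\frac{7Z^4}{196608}+o(1)\Big)\frac{\alpha^2}{c^4}.
\]
\item[(b)] There is $M=M(Z)$ such that $E_3=e_3$ whenever $M/c\le\alpha\le1/M$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:li}. Part (b) is consistent with \cite{BES}, because the seas we use are not self-consistent.

\begin{remark}[The remaining cases]\label{rem:left}
For fixed $c$ and small $\alpha$, one has $E_q=e_q$ if $q=1$ or if $F$ is closed; see \cite{BES,BHS,HS} and Corollary \ref{cor:closed}. For a radial nucleus with $F$ irreducible, $c$ large and $\alpha<\alpha(c)$, the answer is therefore complete: \emph{$E_q=e_q$ if and only if $q=1$ or $\lambda_q<\lambda_{q+1}$}. For a point nucleus every $q$ is decided, except those for which a double level is exactly half filled ($q=4,12,18,\dots$). For these, and for degenerate levels not covered by (i)--(iii), Theorem \ref{th:limit} applies but we do not decide whether $K(c)>0$.
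\end{remark}

\begin{remark}[The class of seas]\label{rem:class}
In \cite{BES}, $g$ runs only over projectors of rank $q$. This can only decrease $e_q$, so our lower bounds on $E_q-e_q$ hold for that definition too.

In the preprint of \cite{Meng} the supremum is written over $g\in X$, while the hypotheses are checked for $g\in\Gamma_q$. Some bound on $g$ is needed, since the unrestricted supremum exceeds $E_q$. Indeed, fix $c$ and a number $\nu\in(\lambda_q,c^2)$ outside the spectrum of $\D_0$. Approximate $\one_{(0,\nu)}(\D_0)$ in norm by a self-adjoint $T$ whose kernel lies in $C_c^\infty(\{x\ne y\})$. Then $g(x,y)=\nu\alpha^{-1}|x-y|T(x,y)$ belongs to $X$, and $\D_g=\D_0-\nu T$. By \eqref{eq:res}, $P_g^+$ is as close as we wish to $\one_{(\nu,\infty)}(\D_0)$ as an operator on $H^{1/2}$. Hence $\pm P_g^\pm(\D_0-\nu)P_g^\pm\ge\kappa P_g^\pm|\nabla|P_g^\pm$, and every admissible $\gamma$ satisfies $\Tr[(\D_0-\nu)\gamma]\ge\kappa\Tr(|\nabla|\gamma^2)$. By \eqref{eq:trW} and Proposition \ref{prop:exp}, $e_q^{(g)}\ge q(\nu-c^2)>E_q$ for small $\alpha$. So Conjecture \ref{conj} fails under this reading as well.
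\end{remark}

\section{Expansion of the ground state energies}\label{sec:exp}

\subsection{Projection of a DF solution}
We measure the component of $u\in H^{1/2}$ in a sea by
\[
 N_g(u)=\|(c^2+|\D_g|)^{1/2}P_g^-u\| .
\]
For a projector $\gamma=\sum_i\kb{u_i}{u_i}$, we set $\Psi_g(\gamma)=\sum_iN_g(u_i)^2$.

\begin{lemma}\label{lem:trial}
Let $\gamma=\sum_{i\le q}\kb{u_i}{u_i}$ be a projector of rank $q$ with $\D_\gamma u_i=\nu_iu_i$ and $0<\nu_i<c^2$. Then for all $g\in\Gamma_q$,
\[
 e_q^{(g)}\le\E(\gamma)-\big(c^{-2}\min_i\nu_i-C\alpha\big)\Psi_g(\gamma).
\]
\end{lemma}

\begin{proof}
Let $y_i=P_g^-u_i$, $A_{il}=\langle y_i,y_l\rangle$ and $\Psi=\Psi_g(\gamma)$. By \eqref{eq:PP}, $\|y_i\|\le C\alpha$. The vectors $u_i-y_i\in\Ran P_g^+$ have Gram matrix $1-A$. The projector on their span is
\[
 \gamma'=\sum_{i,l}((1-A)^{-1})_{il}\kb{u_i-y_i}{u_l-y_l},
\]
and it is admissible for $e_q^{(g)}$. We have
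\[
 \langle u_i-y_i,\D_\gamma(u_l-y_l)\rangle=(1-A)_{il}\,\nu_l+L_{il},\qquad L_{il}:=\langle y_i,(\D_\gamma-\nu_i)y_l\rangle .
\]
By Lemma \ref{lem:proj}, $|L_{il}|\le C\Psi$ and $L_{ii}\le-\langle y_i,(\nu_i+|\D_g|)y_i\rangle+C\alpha\Psi$. With $\delta=\gamma'-\gamma$, this gives
\[
 \Tr(\D_\gamma\delta)=\tr[(1-A)^{-1}L]\le-\big(c^{-2}\min_i\nu_i-C\alpha\big)\Psi .
\]
Next, \eqref{eq:DD} gives $\|u_i\|_{H^{1/2}}^2+\|y_i\|^2_{H^{1/2}}\le Cc$ and $c^2\|y_i\|^2+c\|y_i\|_{H^{1/2}}^2\le C\Psi$. Hence $\|\delta\|_X\le C\Psi^{1/2}$, and $|\Tr(W_\delta\delta)|\le C\Psi$ by \eqref{eq:trW}. Since $\E(\gamma')-\E(\gamma)=\Tr(\D_\gamma\delta)+\frac\alpha2\Tr(W_\delta\delta)$, the lemma follows.
\end{proof}

If $p$ and $p+\delta$ are finite rank projectors, then $p\delta p=-p\delta^2p$ and $(1-p)\delta(1-p)=(1-p)\delta^2(1-p)$. For $T$ commuting with $p$, it follows that
\begin{equation}\label{eq:square}
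 \Tr(T\delta)=\Tr[T(1-2p)\delta^2].
\end{equation}
We can now recover the known positive results for an arbitrary $\mu$.

\begin{corollary}\label{cor:closed}
For fixed $c>2Z$ and small $\alpha$, we have $e_q\le E_q$. Equality holds if $q=1$ or $\lambda_q<\lambda_{q+1}$.
\end{corollary}

\begin{proof}
The inequality is Lemma \ref{lem:trial} applied to a minimizer $\gamma_*$. If $q=1$, then $W_{\kb uu}u=0$ gives $E_1\le\lambda_1-c^2=e_1^{(0)}$. If $\lambda_q<\lambda_{q+1}$, let $\nu$ be their midpoint, and let $\gamma_*+\delta$ be the minimizer of Theorem \ref{th:known}(c) for $g=\gamma_*$. By \eqref{eq:square} and \eqref{eq:trW},
\[
 e_q^{(\gamma_*)}-E_q=\Tr(|\D_{\gamma_*}-\nu|\delta^2)+\frac\alpha2\Tr(W_\delta\delta)\ge(\kappa-C\alpha)\Tr(|\nabla|\delta^2)\ge0.\qedhere
\]
\end{proof}

\subsection{Second-order expansion}
We reduce both problems to $\mathcal G$, in the spirit of the Lyapunov--Schmidt reduction of \cite[Section 4]{BES}.

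\begin{proposition}\label{prop:exp}
Fix $c>2Z$. Uniformly in $g\in\Gamma_q$,
\begin{align*}
 E_q&=\E_0+\min_{\mathcal G}\big(\alpha\E_1+\alpha^2\E_2\big)+O(\alpha^3),\\
 e_q^{(g)}&=\E_0+\min_{\mathcal G}\big(\alpha\E_1+\alpha^2(\E_2-\Phi_g)\big)+O(\alpha^3).
\end{align*}
\end{proposition}

\begin{proof}
\textbf{Step 1. A family of states.} Let $B$ be a symmetric operator in a bounded subset of $\mathcal B(H^1,\HH)$. Let $\Pi(B)$ and $\Pi_F(B)$ be the Riesz projectors of $\D_0+\alpha B$ that continue $\Pi$ and $\Pi_F$. For $p\in\mathcal G$, let $\gamma(p,B)$ be the orthogonal projector on
\[
 \Ran\Pi(B)\oplus\Pi_F(B)\Ran(p-\Pi).
\]
The map $\Pi_F(B)$ is a bijection from $F$ to $\Ran\Pi_F(B)$. Hence any projector on $q$ lowest positive eigenvectors of $\D_0+\alpha B$ equals $\gamma(p,B)$ for some $p$.

The resolvent expansion gives $\Pi(B)\psi_i=\psi_i-\alpha(1-\Pi)(\D_0-\lambda_i)^{-1}B\psi_i+O(\alpha^2)$ in $H^1$ for $\psi_i\in\Ran\Pi$. The same holds with $\Pi_F$ for $\psi_i\in F$. Therefore
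\[
 \delta:=\gamma(p,B)-p=\alpha\sum_i\big(\kb{v_i}{\psi_i}+\kb{\psi_i}{v_i}\big)+O(\alpha^2)\quad\text{in }X,\qquad v_i=-G_iB\psi_i .
\]
By \eqref{eq:square}, $\Tr(\D_0\delta)=\alpha^2\sum_i\langle v_i,(\D_0-\lambda_i)v_i\rangle+O(\alpha^3)$. The interaction energy equals $\alpha\E_1(p)+2\alpha^2\operatorname{Re}\sum_i\langle W_p\psi_i,v_i\rangle+O(\alpha^3)$. Completing the square, we obtain, uniformly in $p$ and $B$,
\begin{equation}\label{eq:exp}
 \E(\gamma(p,B))=\E_0+\alpha\E_1(p)+\alpha^2\E_2(p)+\alpha^2\sum_i\big\langle(B-W_p)\psi_i,G_i(B-W_p)\psi_i\big\rangle+O(\alpha^3).
\end{equation}

\textbf{Step 2. The DF energy.} Fix $p$. By \eqref{eq:W}, the map $\gamma\mapsto\gamma(p,W_\gamma)$ has Lipschitz constant $C\alpha$ on the projectors of rank $q$ with the trace norm. Its fixed point belongs to $\Gamma_q^+$. By Theorem \ref{th:known}(b), every DF minimizer is such a fixed point for some $p$. At a fixed point we have $B-W_p=W_{\gamma-p}=O(\alpha)$. So \eqref{eq:exp} gives the first formula.

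\textbf{Step 3. The ep-HF energy.} For $\gamma\in\Gamma_q$, let $B_\gamma=W_g+P_g^+W_{\gamma-g}P_g^+$. These operators are uniformly bounded from $H^1$ to $\HH$, and
\[
 \D_0+\alpha B_\gamma=P_g^+\D_\gamma P_g^++\D_gP_g^- .
\]
Thus each $\gamma(p,B_p)$ is admissible for $e_q^{(g)}$. By Theorem \ref{th:known}(c), a minimizer satisfies $\gamma=\gamma(p,B_\gamma)$ for some $p$, and then $\|\gamma-p\|_1=O(\alpha)$. Now $P_g^--P_0^-=O(\alpha)$, and $P_g^-\psi_i=\alpha(\D_g-\lambda_i)^{-1}P_g^-W_g\psi_i=O(\alpha)$ in $H^1$. For both $B=B_p$ and $B=B_\gamma$ we therefore have
\[
 (B-W_p)\psi_i=P_0^-W_{g-p}\psi_i+O(\alpha).
\]
As $G_iP_0^-=-(\lambda_i+|\D_0|)^{-1}P_0^-$, the sum in \eqref{eq:exp} equals $-\Phi_g(p)+O(\alpha)$. This gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
By \eqref{eq:W}, the functions $\E_2$ and $\E_2-\Phi_g$ are bounded and Lipschitz on $\mathcal G$, uniformly in $g$. Outside any neighbourhood of $\mathcal M$, the function $\E_1-\min\E_1$ has a positive lower bound. Hence, uniformly for $f$ in this family,
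\[
 \min_{\mathcal G}(\alpha\E_1+\alpha^2f)=\alpha\min_{\mathcal G}\E_1+\alpha^2\min_{\mathcal M}f+o(\alpha^2).
\]
The asymptotics now follow from Proposition \ref{prop:exp}.

For large $c$, Lemma \ref{lem:nr}(a) and \eqref{eq:conv} show that $W_p\psi_i$ is bounded in $H^1$ and that $\|\beta_-W_p\psi_i\|\le C/c$. By \eqref{eq:PL}, $\|P_0^-W_p\psi_i\|\le C/c$. Taking $g=0$ in \eqref{eq:K} gives $K(c)\le\max\Phi_0\le Cc^{-4}$.
\end{proof}

\section{The two energies differ for open shells}\label{sec:open}

In this section $q\ge3$. Then $\lambda_2<\lambda_q$ for large $c$, and for all $c>2Z$ if $\mu=Z\delta_0$.

\subsection{A lower bound that does not involve the sea}
Let $U$ be time reversal or, if $\mu$ is radial, a rotation. Then $U$ commutes with $\D_0$, and $UW_hU^{-1}=W_{UhU^{-1}}$. Hence conjugation by $U$ preserves $\mathcal G$, $\E_1$ and $\E_2$.

Let $p$ minimize $\E_2$ on $\mathcal M$, and let $p'=UpU^{-1}$. By \eqref{eq:K}, $K(c)\ge\frac12\inf_g(\Phi_g(p)+\Phi_g(p'))$. The orbitals $\psi_1,\psi_2$ are common to $p$ and $p'$. We keep only these two terms and use $\|x\|^2+\|y\|^2\ge\frac12\|x-y\|^2$. Then $g$ cancels:
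\begin{equation}\label{eq:Klow}
 K(c)\ge\frac14\sum_{i=1,2}\big\|(\lambda_i+|\D_0|)^{-1/2}P_0^-W_{p-p'}\psi_i\big\|^2 .
\end{equation}

Let $c\to\infty$. Along a subsequence, $p-\Pi$ converges to a projector $z$ of rank $k$ on $L^2(\mathbb R^3;\CC^2)$, whose range lies in an eigenspace of $H^{\rm S}$ (see Appendix \ref{app:nr}). For a finite rank operator $h$ on this eigenspace, define the $2\times2$ matrix-valued function
\[
 \mathcal B(h)(x)=\int\Big(\bm\sigma\cdot\nabla_x\frac1{|x-y|}\Big)\big[\rho_h(y)f_1(x)-h(x,y)f_1(y)\big]\,dy .
\]
By Lemma \ref{lem:nr}(b),(c) and \eqref{eq:Klow}, along this subsequence and for every $U$,
\begin{equation}\label{eq:Klim}
 \liminf c^4K(c)\ge\frac1{32}\int\big|\mathcal B(z-UzU^{-1})(x)\big|^2dx,
\end{equation}
where $|\cdot|$ is the Hilbert--Schmidt norm.

\subsection{Injectivity of $\mathcal B$ for atoms}
Let $\mu$ be radial and write $x=r\omega$ with $|\omega|=1$. Fix $j$. For $\ell=j\pm\frac12$ and $|m|\le j$, let $\Omega_{\ell m}$ be the spherical spinors, with phases such that $\Omega_{j+1/2,m}=(\bm\sigma\cdot\omega)\Omega_{j-1/2,m}$. Their components are spherical harmonics of degree $\ell$. We consider spaces
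\[
 F_\ell=\operatorname{span}_m\{R_\ell(r)\Omega_{\ell m}(\omega)\}\subset\ker(H^{\rm S}-\varepsilon),\qquad\varepsilon_1<\varepsilon<0 .
\]

\begin{lemma}\label{lem:inj}
Let $F_\infty$ be a single space $F_\ell$, or let $\mu=Z\delta_0$ and $F_\infty=F_{j-1/2}\oplus F_{j+1/2}$. Let $\mathcal T$ be the space of block diagonal operators on $F_\infty$ with traceless blocks. Then $\mathcal B$ is injective on $\mathcal T$.
\end{lemma}

\begin{proof}
The kernel of $\mathcal B$ is rotation invariant. The traceless matrices of size $2j+1$ split into irreducible representations $\mathcal V_1\oplus\dots\oplus\mathcal V_{2j}$, where $\mathcal V_L$ has spin $L$. Suppose that the kernel in $\mathcal T$ is not zero. Then there are $L\ge1$ and numbers $s_\ell$, not all zero, such that it contains
\[
 h=\sum_\ell s_\ell\sum_{m,m'}T_{mm'}\kb{R_\ell\Omega_{\ell m}}{R_\ell\Omega_{\ell m'}}\qquad\text{for all }T\in\mathcal V_L .
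\]
If there are two blocks, we scale the real functions $R_\ell$ so that their ratio tends to $1$ at infinity; see Step 3 for their explicit form. Let $R$ be one of them, and set
\[
 A_\ell(\omega)=\sum_{m,m'}T_{mm'}\Omega_{\ell m}(\omega)\Omega_{\ell m'}(\omega)^*,\qquad A=\sum_\ell s_\ell A_\ell,\qquad Y=\tr A_\ell .
\]
The function $Y$ does not depend on $\ell$. By covariance it is a spherical harmonic of degree $L$.

\textbf{Step 1. Three rates of decay.} Let $a=\sqrt{-2\varepsilon}$ and $a_1=\sqrt{-2\varepsilon_1}>a$. Since $V\to0$ at infinity, the radial equations give $R_\ell'/R_\ell\to-a$ and $f_1'/f_1\to-a_1$.

Let $Y_l$ be a spherical harmonic of degree $l$, and let $\varrho(r)$ be bounded with $\varrho'/\varrho\to-b<0$. Newton's formula reads $(\varrho Y_l)*|x|^{-1}=(Mr^{-l-1}+\tau(r))Y_l$, where
\[
 M=\frac{4\pi}{2l+1}\int_0^\infty\varrho(s)s^{l+2}ds,\qquad
 \tau(r)=\frac{4\pi}{2l+1}\int_r^\infty\big(r^ls^{1-l}-r^{-l-1}s^{l+2}\big)\varrho(s)\,ds .
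\]
As $r\to\infty$ we have $\tau/r=o(\varrho)$ and $\tau'=(4\pi/b+o(1))\varrho$.

Apply this with $\varrho=R_\ell^2$ in the direct term of $\mathcal B(h)$, and with $\varrho=R_\ell f_1$ in the exchange term. For some matrices $C_\ell(\omega)$ independent of $r$, we get
\begin{multline*}
 0=\mathcal B(h)(r\omega)=\sum_\ell\frac{R_\ell(r)}{r^{\ell+2}}\,C_\ell(\omega)+M_Lf_1(r)\,\bm\sigma\cdot\nabla\big(r^{-L-1}Y\big)\\
 +4\pi f_1(r)R(r)^2\,\bm\sigma\cdot\omega\Big(\frac{\tr A(\omega)}{2a}-\frac{A(\omega)}{a+a_1}+o(1)\Big),
\end{multline*}
with $M_L=\frac{4\pi}{2L+1}\sum_\ell s_\ell\int_0^\infty R_\ell^2r^{L+2}dr$. Order the radial factors as follows: $R_\ell r^{-\ell-2}$ by increasing $\ell$, then $f_1r^{-L-2}$, then $f_1R^2$. Each is negligible compared with the preceding one, so the terms vanish one after another. In particular $M_LY=0$ and $2aA=(a+a_1)(\tr A)\one_2$. Taking the trace gives $a_1\tr A=0$. Hence
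\begin{equation}\label{eq:three}
 A=0\quad\text{and}\quad M_LY=0\qquad\text{for all }T\in\mathcal V_L .
\end{equation}

\textbf{Step 2. Evaluation on the axis.} The element of weight zero in $\mathcal V_L$ is a diagonal matrix $T^0=\operatorname{diag}(t_m)\ne0$. Its Casimir equation $\sum_i[J_i,[J_i,T^0]]=L(L+1)T^0$ reads
\[
 L(L+1)t_m=(j-m)(j+m+1)(t_m-t_{m+1})+(j+m)(j-m+1)(t_m-t_{m-1}).
\]
Thus $t_{1/2}$ and $t_{-1/2}$ are not both zero.

At the north pole $\omega_0$, the spinor $\Omega_{\ell m}$ vanishes for $|m|>\frac12$. For $m=\pm\frac12$ it is a nonzero multiple of the basis vector $\chi_\pm$ of $\CC^2$. So $A(\omega_0)=0$ for $T=T^0$ gives $\sum_\ell s_\ell=0$. If there is one block, this is a contradiction.

Suppose there are two blocks, and write $\ell=j-\frac12$. Then $s_{\ell+1}=-s_\ell\ne0$. Take $T=[J_+,T^0]$. The entry $\langle\chi_+,A(\omega_0)\chi_-\rangle$ is a nonzero multiple of $(s_\ell-s_{\ell+1})(t_{1/2}-t_{-1/2})$. Hence $t_{1/2}=t_{-1/2}\ne0$, and so $Y(\omega_0)\ne0$ for $T=T^0$. By \eqref{eq:three}, $M_L=0$. This means
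\begin{equation}\label{eq:moments}
 \int_0^\infty R_\ell^2\,r^{L+2}dr=\int_0^\infty R_{\ell+1}^2\,r^{L+2}dr .
\end{equation}

\textbf{Step 3. The moments are different.} Let $n$ be the principal quantum number. Set $t=2Zr/n$, $N=n-\ell-1\ge1$ and $b=2\ell+2$. Up to constants, $R_\ell$ and $R_{\ell+1}$ equal $t^\ell e^{-t/2}$ times the Laguerre expressions
\[
 L_N^{(b-1)}=L_N^{(b)}-L_{N-1}^{(b)}\qquad\text{and}\qquad tL_{N-1}^{(b+1)}=(N+b)L_{N-1}^{(b)}-NL_N^{(b)} .
\]
Let $Q_i=(-1)^ii!\,L_i^{(b)}$ be the monic orthogonal polynomials for the weight $t^be^{-t}$. With our scaling, and up to a common factor,
\[
 R_\ell=t^\ell e^{-t/2}\big(Q_N+NQ_{N-1}\big),\qquad R_{\ell+1}=t^\ell e^{-t/2}\big(Q_N+(N+b)Q_{N-1}\big).
\]
The recurrence $tQ_i=Q_{i+1}+(2i+b+1)Q_i+i(i+b)Q_{i-1}$ has nonnegative coefficients. Hence $\int_0^\infty t^LQ_NQ_{N-1}\,t^be^{-t}dt\ge0$. Expanding the squares, we see that the right side of \eqref{eq:moments} is strictly larger than the left side. This is a contradiction.
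\end{proof}

\begin{proof}[Proof of Theorem \ref{th:open}]
By Theorem \ref{th:limit}, the first claim amounts to $\liminf_{c\to\infty}c^4K(c)>0$. Suppose that this fails. Then \eqref{eq:Klim} provides a limit projector $z$ of rank $k$ with $\mathcal B(z-UzU^{-1})=0$ for every symmetry $U$.

\textbf{Case (iii).} By Kramers degeneracy, $\dim F=2$ and $k=1$ for large $c$. So $z=\kb{f\chi}{f\chi}$, where $f$ is a real eigenfunction of $H^{\rm S}$ and $\chi\in\CC^2$. Time reversal sends $\chi$ to an orthogonal vector. Hence $h=z-UzU^{-1}=\kb ff\otimes(\mathbf n\cdot\bm\sigma)$ for some unit vector $\mathbf n$. Then $\rho_h=0$ and
\begin{equation}\label{eq:Bspin}
 \mathcal B(h)=-f\,(\bm\sigma\cdot\nabla w)(\mathbf n\cdot\bm\sigma),\qquad w=(ff_1)*|x|^{-1}.
\end{equation}
So $\nabla w=0$ on the nonempty open set $\{f\ne0\}$. This contradicts $-\Delta w=4\pi ff_1$.

\textbf{Cases (i) and (ii).} Along a further subsequence, $F$ converges to a space $F_\infty$ as in Lemma \ref{lem:inj}. Indeed, in case (ii) parity acts on $F$ as a scalar, which selects one value of $\ell$.

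Let $\bar z$ be the average of $UzU^{-1}$ over $SU(2)$. Then $z-\bar z\in\ker\mathcal B$. This kernel is invariant under parity, so it also contains the block diagonal part of $z-\bar z$. That part lies in $\mathcal T$, so it vanishes by Lemma \ref{lem:inj}. By Schur's lemma, the diagonal blocks of $z$ are therefore scalars.

With one block, $z$ is then $0$ or $1$. With two blocks, let $s,s'$ be the scalars and let $z'$ be the off-diagonal block. From $z^2=z$ we get $(s+s'-1)z'=0$. So either $s+s'=1$, or $z'=0$ and $s,s'\in\{0,1\}$. In every case $k=\Tr z$ is a multiple of $2j+1$, contrary to the hypothesis.

\textbf{Other values of $c$ in case (i).} Define $\mathcal T$ on $F$ in the same way, and consider the map
\[
 \mathcal B_c(h)=(P_0^-W_h\psi_1,\,P_0^-W_h\psi_2).
\]
If $\mathcal B_c$ is injective on $\mathcal T$, then \eqref{eq:Klow} and the argument above give $K(c)>0$. By Lemmas \ref{lem:nr}(c) and \ref{lem:inj}, it is injective for large $c$.

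After a dilation, $c^{-2}\D_0$ becomes $-i\bm\alpha\cdot\nabla+\beta-t/|x|$ with $t=Z/c$. Expanding the resolvent in \eqref{eq:res} and using Hardy's inequality, we see that its negative projector is analytic for $|t|<\frac12$. Its eigenvalues are simple in each partial wave, so its eigenfunctions can be chosen real analytic in $t\in(0,\frac12)$ with values in $H^1$. The Gram determinant of $\mathcal B_c$ on $\mathcal T$ is thus real analytic on $(0,\frac12)$, and it is nonzero for small $t$. Its zeros are therefore isolated.
\end{proof}

\section{The error for lithium-like ions}\label{sec:li}

In this section $\mu=Z\delta_0$ and $q=3$. It suffices to argue along an arbitrary sequence with $\alpha\to0$ and $c\to\infty$, and we may pass to subsequences. We write $\xi(x)=(1+|x|^2)^{1/2}$, we let $f_2$ be the real normalized $2s$ eigenfunction of $H^{\rm S}$, and we set $w=(f_1f_2)*|x|^{-1}$.

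\subsection{A symmetric family of DF solutions}
For a pair $\mathsf u=(u_1,u_2)$ of radial functions and $\chi\in\CC^2$, write
\[
 \mathsf u\chi=\big(u_1\chi,\ iu_2(\bm\sigma\cdot\omega)\chi\big).
\]
Let $\mathcal K_\pm\subset\HH$ be the space of all $\mathsf u\chi_\pm$. The pointwise scalar product of $\mathsf u\chi$ and $\mathsf u'\chi'$ is $\langle\chi,\chi'\rangle$ times a radial function. So if $\gamma$ is the sum of a projector in $\mathcal K_+$ and a projector in $\mathcal K_-$, both spaces reduce $\D_\gamma$.

In each of these spaces, the two lowest positive eigenvalues of $\D_0$ are $\lambda_1$ ($1s$) and $\lambda_3$ ($2s$). They are simple and uniformly isolated. On small circles of fixed radius around them, the resolvent is uniformly bounded from $\HH$ to $H^1$, by Lemma \ref{lem:nr}(a).

Send such a projector $\gamma$ of rank $3$ to the projector on the two lowest positive eigenvectors of $\D_\gamma$ in $\mathcal K_+$ and the lowest one in $\mathcal K_-$. By \eqref{eq:W} this map has Lipschitz constant $C\alpha$ in trace norm, so it has a fixed point. (A contraction of this type is used for closed shells in \cite{HS}.) Rotating the fixed point, we get for each orthonormal basis $\chi,\chi^\perp$ of $\CC^2$ a projector
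\[
 \gamma_\chi=\kb{\sa\chi}{\sa\chi}+\kb{\sbb\chi^\perp}{\sbb\chi^\perp}+\kb{\sv\chi}{\sv\chi}\in\Gamma_3^+ .
\]
Its three orbitals are eigenvectors of $\D_{\gamma_\chi}$, with eigenvalues $\nu_1,\nu_2=\lambda_1+O(\alpha)$ and $\nu_3=\lambda_3+O(\alpha)$. We choose the phases so that, in $H^1$, $\sa\chi$ and $\sbb\chi$ are within $O(\alpha)$ of the same $1s$ state of $\D_0$, and $\sv\chi$ is within $O(\alpha)$ of a $2s$ state. The energy $E_*=\E(\gamma_\chi)$ does not depend on $\chi$.

The polarization of the core is $\sd=(\sa-\sbb)/\alpha$. We also set
\[
 \cR_g(u)=P_g^-(\D_g-c^2)u,\qquad\text{so that}\qquad N_g(u)\le c^{-1}\|\cR_g(u)\| .
\]

\begin{lemma}\label{lem:orb}
Let $\chi$ be a unit vector.
\begin{enumerate}
\item[(a)] Each of $u=\sa\chi,\sbb\chi,\sv\chi,\sd\chi$ satisfies
\begin{equation}\label{eq:tame}
 \|\xi u\|_{H^1}+\|\xi(\D_0-c^2)u\|\le C .
\end{equation}
Along a subsequence they converge to $(f\chi,0)$, with $f=f_1,f_1,f_2,f_*$ respectively. The functions $f_1,f_2,f_*$ are linearly independent.
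\item[(b)] We have $\|\xi\cR_0(u)\|\le C\alpha/c$ for $u=\sa\chi,\sbb\chi,\sv\chi$, and $\|\xi\cR_0(\sd\chi)\|\le C/c$.
\item[(c)] If $\alpha c\to0$, then $c^4N_g(\sd\chi)^2\to\frac18\|f_2\nabla w\|^2$, uniformly in $g\in\Gamma_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtract the equation of $\sbb\chi$, which is an orbital of $\gamma_{\chi^\perp}$, from the equation of $\sa\chi$. This gives
\begin{equation}\label{eq:d}
 (\D_{\gamma_\chi}-\nu_1)\sd\chi=-W_h\sbb\chi+\tau\,\sbb\chi,\qquad h=\gamma_\chi-\gamma_{\chi^\perp},\quad \tau=\frac{\nu_1-\nu_2}{\alpha}=O(1).
\end{equation}

(a) The four functions are bounded in $H^1$. So \eqref{eq:tame} follows from Lemma \ref{lem:weight}, applied first to the orbitals and then to \eqref{eq:d}. The first three limits are those of the $1s$ and $2s$ states, with suitable phases.

Along a subsequence $\tau\to\tau_*$, and \eqref{eq:d} gives $(\D_0-\lambda_1)\sd\chi\to((wf_2+\tau_*f_1)\chi,0)$. The reduced resolvent of $\D_0$ at $\lambda_1$ converges in norm, and the $1s$ component of $\sd\chi$ is bounded. So along a further subsequence $\sd\chi\to(f_*\chi,0)$, where
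\[
 (H^{\rm S}-\varepsilon_1)f_*=wf_2+\tau_*f_1 .
\]
Suppose $f_*\in\operatorname{span}(f_1,f_2)$. Then $wf_2+\tau_*f_1$ is a multiple of $f_2$. At the node of $f_2$ we find $\tau_*=0$. So $w$ is constant, which is false.

(b) Consider the bound
\begin{equation}\label{eq:tame2}
 \|\xi v\|_{H^1}+c\|\xi\beta_-v\|\le C .
\end{equation}
It follows from \eqref{eq:tame} by Lemma \ref{lem:nr}(a). If $v$ satisfies it and $\tilde w$ is bounded in $W^{1,\infty}$, then $\|\xi P_0^-(\tilde wv)\|\le C/c$ by \eqref{eq:PL}.

Let $u$ satisfy \eqref{eq:tame}, and let $g\in\Gamma_3$ be a sum of a fixed number of terms $\kb vv$ with $v$ as in \eqref{eq:tame2}. By \eqref{eq:conv}, $W_gu$ is a finite sum of such products $\tilde wv$. Since $\cR_g(u)-\cR_0(u)=(P_g^--P_0^-)(\D_g-c^2)u+\alpha P_0^-W_gu$, estimate \eqref{eq:PP} gives
\begin{equation}\label{eq:RR}
 \|\xi(\cR_g(u)-\cR_0(u))\|\le C\alpha/c .
\end{equation}
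For $g=\gamma_\chi$, the orbitals of $g$ satisfy $\cR_g(u)=0$. This proves the first bound, and the second follows by linearity.

(c) By \eqref{eq:d}, \eqref{eq:W} and \eqref{eq:PP},
\[
 c\,(\nu_1+|\D_g|)P_g^-\sd\chi=c\,P_0^-W_h\sbb\chi+O(\alpha c).
\]
By Lemma \ref{lem:nr}(c) and \eqref{eq:Bspin}, the right side tends to $(0,-\frac i2f_2(\bm\sigma\cdot\nabla w)\chi)$. Now apply Lemma \ref{lem:nr}(b), which holds along any sequence of $g$'s.
\end{proof}

\subsection{Stability of the family}
We show that $\Psi_g$ measures the error for every sea, uniformly in $\alpha$ and $c$. In this subsection $\|\cdot\|_*$ denotes the $H^{1/2}$ norm. Let $Q$ be the projector on the span of $\sa\chi$ and $\sbb\chi^\perp$, and let $\nu=\max(\nu_1,\nu_2)$.

\begin{lemma}\label{lem:coer}
Uniformly in $g\in\Gamma_3$ and $v\in H^{1/2}$,
\begin{align}
 \langle v,(\D_{\gamma_\chi}-\nu)v\rangle&\ge\kappa\|v\|_*^2-(1+o(1))N_g(v)^2&&\text{if }Qv=0,\label{eq:c1}\\
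 \langle v,(\D_Q-\nu_3)v\rangle&\ge\kappa\alpha\|v\|_*^2-(1+o(1))N_g(v)^2&&\text{if }v\perp\sa\CC^2\oplus\sv\CC^2.\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:DD} and \eqref{eq:PP}, $N_0(v)\le(1+C\alpha)N_g(v)+C\alpha\|v\|_*$. Hence
\[
 N_0(v)^2\le(1+C\alpha^{1/2})N_g(v)^2+C\alpha^{3/2}\|v\|_*^2,
\]
and we may assume that $g=0$.

For \eqref{eq:c2}, split $v=v_-+v_s+v_p+v_+$ along four invariant subspaces of $\D_0$: the negative subspace, the $1s$ and $2s$ states, the six $2p$ states, and the rest. The orthogonality condition gives $\|v_s\|_*\le C\alpha\|v\|$. By \eqref{eq:DD}, $\|v_-\|_*^2\le Cc^{-1}N_0(v)^2$. The $2p$ eigenvalues are at least $\lambda_3$, and the spectrum in the last subspace lies above $\lambda_3+\kappa$. So Lemma \ref{lem:nr}(a) gives
\begin{equation}\label{eq:c3}
 \langle v,(\D_0-\lambda_3)v\rangle\ge\kappa\|v_+\|_*^2-C\alpha^2\|v\|^2-N_0(v)^2 .
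\end{equation}

Write $\nu_3=\lambda_3+\alpha\vartheta$. An orbital does not interact with itself, so $\D_Q\sv\chi=\nu_3\sv\chi$. Therefore $\vartheta$ tends to the Hartree--Fock interaction of a hydrogenic $2s$ electron with the $1s^2$ core. This is $\frac{290}{729}Z$, and for any $2p$ state it is $\frac{3074}{6561}Z$. These classical values are the first-order energies $\frac{5965}{5832}Z$ and $\frac{57397}{52488}Z$ of $1s^22s$ and $1s^22p$ \cite{FG}, minus the energy $\frac58Z$ of the core. Their difference is $\frac{464}{6561}Z>0$. Hence $\langle v_p,(W_Q-\vartheta)v_p\rangle\ge\kappa\|v_p\|_*^2$, and by \eqref{eq:W},
\[
 \langle v,(W_Q-\vartheta)v\rangle\ge\kappa\|v_p\|_*^2-C\|v-v_p\|_*^2 .
\]
Multiplying by $\alpha$ and adding \eqref{eq:c3} gives \eqref{eq:c2}.

For \eqref{eq:c1}, the $1s$ component of $v$ is $O(\alpha\|v\|)$. The rest of the positive spectrum lies above $\lambda_1+\kappa$. So $\langle v,(\D_0-\lambda_1)v\rangle\ge\kappa\|v\|_*^2-(1+C/c)N_0(v)^2$. The remaining terms are $O(\alpha\|v\|_*^2)$.
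\end{proof}

\begin{proposition}\label{prop:stab}
We have $E_3=E_*$ and, uniformly in $g\in\Gamma_3$,
\[
 E_3-e_3^{(g)}=(1+o(1))\max_\chi\Psi_g(\gamma_\chi).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. A lower bound on the energy.} Let $\gamma'\in X$ be a projector of rank $3$ with $\gamma'\le P_g^+$. We claim that for some $\chi$,
\begin{equation}\label{eq:stab}
 \E(\gamma')\ge E_*+\kappa\alpha\|\gamma'-\gamma_\chi\|_1^2-(1+o(1))\Psi_g(\gamma_\chi).
\end{equation}

Choose an orthonormal basis $u_1,u_2,u_3$ of $\Ran\gamma'$ with $u_3\perp\sa\CC^2$. Choose $\chi$ so that the projection of $u_3$ on $\sv\CC^2$ is $t\,\sv\chi$ with $0\le t\le1$. Set
\begin{gather*}
 v_3=u_3-t\,\sv\chi,\qquad v_i=(1-Q)u_i\quad(i=1,2),\qquad s^2=\|v_1\|_*^2+\|v_2\|_*^2,\\
 \delta=\kb{u_1}{u_1}+\kb{u_2}{u_2}-Q,\qquad\delta'=\kb{u_3}{u_3}-\kb{\sv\chi}{\sv\chi}.
\end{gather*}
For every unit vector $u$ we have $\E(Q+\kb uu)=\E(Q)+\langle u,(\D_Q-c^2)u\rangle$. Together with $\D_Q\sv\chi=\nu_3\sv\chi$, this gives the identity
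\[
 \E(\gamma')-E_*=\langle v_3,(\D_Q-\nu_3)v_3\rangle+\Tr[(\D_{\gamma_\chi}-\nu)\delta]+\alpha\Tr(W_{\delta'+\delta/2}\,\delta).
\]
Both $Q\delta Q$ and $(\D_{\gamma_\chi}-\nu)Q$ are nonpositive. So the second term is at least $\sum_{i\le2}\langle v_i,(\D_{\gamma_\chi}-\nu)v_i\rangle$.

The operator $Q\delta Q$ has trace $-\|v_1\|^2-\|v_2\|^2$. Splitting $\delta$ into blocks along $Q$, we get $\|\delta\|_X\le C(s+s^2)$ and $\|\delta\|_1\le C\min(1,s)$. Also $\|\delta'\|_1=2\|v_3\|\le2$. By \eqref{eq:trW}, the third term is bounded in absolute value by $C\alpha(s\|v_3\|+s^2)$.

Finally, $P_g^-u_i=0$ gives $N_g(v_3)\le N_g(\sv\chi)$, and $N_g(v_i)=N_g(Qu_i)$ for $i\le2$. Hence $\sum_{i\le3}N_g(v_i)^2\le\Psi_g(\gamma_\chi)$. By Lemma \ref{lem:coer},
\[
 \E(\gamma')-E_*\ge\kappa s^2+\kappa\alpha\|v_3\|^2-C\alpha(s\|v_3\|+s^2)-(1+o(1))\Psi_g(\gamma_\chi).
\]
For small $\alpha$ this implies \eqref{eq:stab}.

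\textbf{Step 2. Identification of $E_3$.} Clearly $E_3\le E_*$. Let $\gamma_*$ be a minimizer. The first three positive eigenvalues of $\D_{\gamma_*}$ are $\lambda_i+o(1)$. So Theorem \ref{th:known}(a) gives
\[
 \gamma_*=Q_*+z,\qquad z=\sum_in_i\kb{\phi_i}{\phi_i},\qquad n_i\ge0,\quad\sum_in_i=1 .
\]
Here $Q_*$ is a projector of rank $2$, and the $\phi_i$ are orthonormal eigenvectors for the third eigenvalue. Let $\gamma_i=Q_*+\kb{\phi_i}{\phi_i}$. Then $\E(\gamma_*)=\sum_in_i\E(\gamma_i)+\frac\alpha2\Tr(W_zz)$.

As in \cite{BLLS}, we use that the repulsion is strictly positive. Lemmas \ref{lem:nr}(a) and \ref{lem:weight} give $\|\xi\phi_i\|\le C$. By Jensen's inequality,
\[
 \Tr(W_zz)=\sum_{i\ne l}n_in_l\big\langle\phi_i\wedge\phi_l,|x-y|^{-1}\phi_i\wedge\phi_l\big\rangle\ge\kappa\sum_in_i(1-n_i).
\]
Apply \eqref{eq:stab} to $\gamma_i$ with $g=\gamma_*$. By \eqref{eq:PP}, $\Psi_{\gamma_*}(\gamma_\chi)\le C\alpha^2\|\gamma_*-\gamma_\chi\|_1^2$. The triangle inequality then gives
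\[
 \E(\gamma_i)\ge E_*-C\alpha^2\|\gamma_*-\gamma_i\|_1^2=E_*-4C\alpha^2(1-n_i)^2 .
\]
Summing over $i$ with weights $n_i$, we get $\E(\gamma_*)\ge E_*$ for small $\alpha$.

\textbf{Step 3. Conclusion.} The upper bound on $E_3-e_3^{(g)}$ is \eqref{eq:stab} for the minimizer of Theorem \ref{th:known}(c). The lower bound is Lemma \ref{lem:trial} for $\gamma_\chi$.
\end{proof}

\subsection{Construction of the seas}

\begin{proposition}\label{prop:control}
Let $u_1,\dots,u_N$ satisfy \eqref{eq:tame} and converge to $(\phi_i,0)$, where $\phi_1,\dots,\phi_N$ are linearly independent. Assume that $\|\xi\cR_0(u_i)\|=o(\alpha)$ for all $i$. Then, far enough along the sequence,
\[
 \inf_{g\in\Gamma_3}\ \sum_iN_g(u_i)=0 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. A right inverse.} For $\varphi\in C_c^\infty(\mathbb R^3;\CC^2)$, consider
\[
 x\mapsto\xi(x)\int\frac{\langle\varphi(y),\phi_i(y)\rangle}{|x-y|}\,dy .
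\]
This function is continuous on the compact space $\mathbb R^3\cup\{\infty\}$, with value $\langle\varphi,\phi_i\rangle$ at infinity. At each point, these $N$ functionals of $\varphi$ are linearly independent. By compactness, finitely many $\varphi$'s give a matrix of rank $N$ at every point.

We regard these $\varphi$'s as four-spinors $\varphi_n=\beta_+\varphi_n$, scaled so that $\sum_n\|\varphi_n\|^2=\frac12$. Let $w_{in}=\langle\varphi_n,u_i\rangle_{\CC^4}*|x|^{-1}$. By the Cauchy--Schwarz inequality, the matrix $(\xi w_{in})$ converges uniformly to the matrix above. So it is bounded and has a uniformly bounded right inverse.

Consequently, for every family $y=(y_i)$ of lower spinors with $\xi y_i\in\HH$, there are lower spinors $\theta_n\in C_c^\infty$ such that
\begin{equation}\label{eq:inverse}
 \|\theta\|\le\frac C\alpha\|\xi y\|,\qquad\Big\|\xi\Big(y_i-\alpha\sum_nw_{in}\theta_n\Big)_i\Big\|\le\frac1{10}\|\xi y\| .
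\end{equation}
Indeed, we solve the system exactly at each point and then approximate in $L^2$. Families carry the Hilbert sum norm.

\textbf{Step 2. One step of the iteration.} For lower spinors $\eta_n\in C_c^\infty$ with $\|\eta\|^2\le\frac12$, let
\[
 g(\eta)=\sum_n\kb{\varphi_n+\eta_n}{\varphi_n+\eta_n}.
\]
This operator is nonnegative with trace at most $1$, so it lies in $\Gamma_3$.

Let $g=g(\eta)$ and $\cR=(\cR_g(u_i))_i$. Take $\theta$ from \eqref{eq:inverse} with $y=\beta_-\cR$. Assume $\|\eta\|+\|\theta\|\le\frac12$, and define $g'=g(\eta+\theta)$ and $\cR'$ in the same way. Then
\[
 \cR_i'=\cR_i+\alpha P_g^-W_{g'-g}u_i+(P_{g'}^--P_g^-)(\D_{g'}-c^2)u_i .
\]
We estimate in the weighted norm $\|\xi\,\cdot\|$. The last term is $O(\alpha\|\theta\|/c)$, by \eqref{eq:PP}. The difference $g'-g$ has three parts.
\begin{itemize}
\item The part $\sum_n\kb{\theta_n}{\varphi_n}$ has zero density. It contributes exactly $-\sum_nw_{in}\theta_n$ to $W_{g'-g}u_i$.
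\item Its adjoint contributes $-\sum_n\varphi_n\,(\langle\theta_n,\beta_-u_i\rangle_{\CC^4}*|x|^{-1})$. By Hardy's inequality this is $O(\|\theta\|\,\|\nabla\beta_-u_i\|)$, which is $o(\|\theta\|)$ by Lemma \ref{lem:nr}(a).
\item The rest has trace norm at most $(2\|\eta\|+\|\theta\|)\|\theta\|$, and \eqref{eq:W} applies to it.
\end{itemize}

Now $\cR-P_g^-\beta_-\cR=P_g^-\beta_+P_g^-\cR$. The free projector satisfies $\Lambda^-\beta\Lambda^-=-c^2|\D|^{-1}\Lambda^-\le0$, so $\|\Lambda^-\beta_+\Lambda^-\|\le\frac12$. By \eqref{eq:PL}, the operators $P_g^-\beta_+P_g^-$ and $P_g^-$ have weighted norms at most $\frac12+C/c$ and $1+C/c$. Using \eqref{eq:inverse}, we conclude that
\[
 \|\xi\cR'\|\le\Big(\frac12+\frac1{10}+o(1)+C(\|\eta\|+\|\theta\|)\Big)\|\xi\cR\| .
\]
The factor is at most $\frac34$ as long as $\|\eta\|+\|\theta\|$ stays below a fixed $\kappa$.

\textbf{Step 3. Convergence.} Start from $\eta=0$. By \eqref{eq:RR} and the hypothesis, $\|\xi\cR\|=o(\alpha)$ at the start. While the contraction holds, the norms of the increments $\theta$ sum to at most $4C\alpha^{-1}o(\alpha)=o(1)$. So, far enough along the sequence, the condition of Step 2 is never violated. For each such $(\alpha,c)$ the iteration continues indefinitely, and $\cR$ tends to $0$.
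\end{proof}

\begin{proof}[Proof of Theorem \ref{th:li}]
Let $\mathsf m=(\sa+\sbb)/2$, so that $\sa=\mathsf m+\frac\alpha2\sd$ and $\sbb=\mathsf m-\frac\alpha2\sd$.

(b) If the claim fails, it fails along a sequence with $\alpha\to0$ and $\alpha c\to\infty$. Then $1/c=o(\alpha)$. By Lemma \ref{lem:orb}(a),(b), Proposition \ref{prop:control} applies to the six functions $\mathsf m\chi_\pm$, $\sv\chi_\pm$, $\sd\chi_\pm$. Their span contains the range of every $\gamma_\chi$. Hence $\inf_g\max_\chi\Psi_g(\gamma_\chi)=0$. By Proposition \ref{prop:stab}, $E_3=e_3$ far along the sequence, which is a contradiction.

(a) For every $g\in\Gamma_3$, Lemma \ref{lem:orb}(c) gives
\[
 \max_\chi\Psi_g(\gamma_\chi)\ge\frac12\sum_\pm\big(N_g(\sa\chi_\pm)^2+N_g(\sbb\chi_\pm)^2\big)\ge\frac{\alpha^2}4\sum_\pm N_g(\sd\chi_\pm)^2=\frac{\alpha^2}{16c^4}\big(\|f_2\nabla w\|^2+o(1)\big).
\]
Conversely, Proposition \ref{prop:control} applies to the four functions $\mathsf m\chi_\pm$, $\sv\chi_\pm$. So $g$ can be chosen to make their seminorms $N_g$ arbitrarily small. Then, uniformly in $\chi$, $\Psi_g(\gamma_\chi)$ is arbitrarily close to
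\[
 \frac{\alpha^2}4\big(N_g(\sd\chi)^2+N_g(\sd\chi^\perp)^2\big)=\frac{\alpha^2}4\sum_\pm N_g(\sd\chi_\pm)^2 .
\]
By Proposition \ref{prop:stab}, $c^4\alpha^{-2}(E_3-e_3)\to\frac1{16}\|f_2\nabla w\|^2$.

This number is proportional to $Z^4$. For $Z=1$ we have $f_1=\pi^{-1/2}e^{-r}$ and $f_2=(8\pi)^{-1/2}(1-\frac r2)e^{-r/2}$. By Newton's theorem,
\[
 |\nabla w|=\frac{\sqrt2}{r^2}\int_0^rs^2\Big(1-\frac s2\Big)e^{-3s/2}ds=\frac{\sqrt2}3\,re^{-3r/2}.
\]
Hence
\[
 \|f_2\nabla w\|^2=\frac19\int_0^\infty r^4\Big(1-\frac r2\Big)^2e^{-4r}dr=\frac7{12288},
\]
and $16\cdot12288=196608$.
\end{proof}

\appendix

\section{Estimates on the projectors}

The unweighted estimates below are variants of those in \cite{Sere,Meng}. We need them with $g$ measured only in trace norm, because $\Gamma_q$ is unbounded in $X$. Let $\Lambda^-=\one_{(-\infty,0)}(\D)$. In both appendices $\xi$ may be $(1+|x|^2)^{1/2}$ or its minimum with a constant $\ge1$. It suffices to prove uniform bounds for the truncated weights.

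\begin{lemma}\label{lem:proj}
For trace class $h$,
\begin{equation}\label{eq:W}
\begin{gathered}
 \|W_hu\|\le4\|h\|_1\|\nabla u\|,\qquad \|\xi W_hu\|\le C\|h\|_1\|\xi u\|_{H^1},\\
 |\langle u,W_hv\rangle|\le4\|h\|_1\||\nabla|^{1/2}u\|\,\||\nabla|^{1/2}v\| .
\end{gathered}
\end{equation}
For $h,h'\in X$,
\begin{equation}\label{eq:trW}
 |\Tr(W_hh')|\le4\|h\|_1\|h'\|_X,\qquad\Tr(W_hh)\ge-\frac\pi2\Tr(|\nabla|h^2).
\end{equation}
For $g,g'\in\Gamma_q$, the operator $P_g^\pm$ is bounded on $H^1$ uniformly in $g$, and
\begin{gather}
 \kappa|\D|\le|\D_g|\le2|\D|,\qquad|\D_{g'}|\le(1+C\alpha/c)|\D_g|,\qquad|\D_g|\ge c^2-C,\label{eq:DD}\\
 \|P_g^--\Lambda^-\|+\|[\xi,P_g^-]\|\le\frac Cc,\qquad\|P_g^-u\|\le\|\beta_-u\|+\frac Cc\|u\|_{H^1},\label{eq:PL}\\
 \|T(P_g^--P_{g'}^-)u\|\le C\frac\alpha c\|g-g'\|_1\|Tu\|\qquad\text{for }T=1,\ |\D|^{1/2},\ \xi .\label{eq:PP}
\end{gather}
\end{lemma}

\begin{proof}
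For $h$ of rank one, the first bound in \eqref{eq:W} follows from the Cauchy--Schwarz and Hardy inequalities. The general case follows by summation, and the form bound by interpolation. The kernel of $[\xi,W_h]$ is bounded by $|h(x,y)|$, so $\|[\xi,W_h]\|\le\|h\|_1$. This gives the weighted bound. The first part of \eqref{eq:trW} follows from the form bound. The second follows from the positivity of the direct term and Kato's inequality.

With $b=2Z+4\alpha q\le(1-\kappa)c$, we have $\|(\D_g-\D)u\|\le b\|\nabla u\|\le(b/c)\|\D u\|$. So the graph norms of $\D_g$ and $\D$ are equivalent. This gives the bound on $H^1$ and, by operator monotonicity of the square root, the first two statements of \eqref{eq:DD}. For the third, a unit vector $u$ satisfies
\[
 \|\D_gu\|\ge\min_{t\ge0}\big(\sqrt{c^4+c^2t^2}-bt\big)=c\sqrt{c^2-b^2}\ge c^2-b^2 .
\]

For invertible self-adjoint operators $A,A'$ with domain $H^1$, we have
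\begin{equation}\label{eq:res}
 \one_{(-\infty,0)}(A)-\one_{(-\infty,0)}(A')=\frac1{2\pi}\int_{\mathbb R}(A-it)^{-1}(A-A')(A'-it)^{-1}dt,
\end{equation}
and $\int_{\mathbb R}\|(A-it)^{-1}|A|^{1/2}u\|^2dt=\pi\|u\|^2$. By \eqref{eq:W} and \eqref{eq:DD},
\[
 \big\||\D_g|^{s-1/2}W_h|\D_{g'}|^{-s-1/2}\big\|\le C\|h\|_1/c\qquad\text{for }s=0,\tfrac12 .
\]
The Cauchy--Schwarz inequality in $t$ now gives \eqref{eq:PP} for $T=|\D|^s$. The same argument gives $\|P_g^--\Lambda^-\|\le C/c$. In Fourier space one sees that $\|(\Lambda^--\beta_-)u\|\le C\|\nabla u\|/c$.

Finally, let $S_g=(\D_g-it)^{-1}$. Then $[P_g^-,\xi]=\frac1{2\pi}\int S_g[\D_g,\xi]S_g\,dt$. We have $\|S_g\|\le C|c^2+it|^{-1}$ and $\|[\D_g,\xi]\|\le c+\alpha q$, which completes \eqref{eq:PL}. Moreover,
\[
 \|S_g-S_{g'}\|\le C\frac\alpha c\frac{\|g-g'\|_1}{|c^2+it|},\qquad\|[\D_g-\D_{g'},\xi]\|\le\alpha\|g-g'\|_1 .
\]
Hence $\|[P_g^--P_{g'}^-,\xi]\|\le C\alpha c^{-2}\|g-g'\|_1$. This gives \eqref{eq:PP} for $T=\xi$.
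\end{proof}

\section{Non-relativistic limit of the orbitals}\label{app:nr}

Let $c\to\infty$. It is classical that $(\D_0-c^2-\zeta)^{-1}\to(H^{\rm S}-\zeta)^{-1}\beta_+$ in norm for nonreal $\zeta$ \cite[Section 6.1]{Th}. We also have $\lambda_1\ge c^2-C$ by \eqref{eq:DD}. Hence $\lambda_{2i-1}-c^2$ and $\lambda_{2i}-c^2$ tend to $\varepsilon_i$, and the spectral projectors of the corresponding clusters converge in norm.

We call a sequence $u$ \emph{regular with limit $\phi$} if $\|(\D_0-c^2)u\|$ is bounded and $u\to(\phi,0)$ in $\HH$. Thus the eigenvectors $\psi_i$ are regular along subsequences. By Hardy's inequality,
\begin{equation}\label{eq:conv}
 \big\|\langle u,v\rangle_{\CC^4}*|x|^{-1}\big\|_{W^{1,\infty}}\le C\|u\|_{H^1}\|v\|_{H^1}.
\end{equation}

\begin{lemma}\label{lem:nr}\leavevmode
\begin{enumerate}
\item[(a)] For large $c$ and $u\in H^1$,
\begin{gather*}
 \|u\|_{H^1}\le C\big(\|(\D_0-c^2)u\|+\|u\|\big),\qquad\|u\|_{H^{1/2}}^2\le C\langle u,(|\D_0-c^2|+1)u\rangle,\\
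 |\beta_-u|\le c^{-1}|\nabla u|+c^{-2}|(\D_0-c^2)u|\quad\text{almost everywhere.}
\end{gather*}
Regular sequences converge in $H^1$.
\item[(b)] For any sequences $g\in\Gamma_q$ and $t=c^2+O(1)$, we have $c\,(t+|\D_g|)^{-1/2}P_g^-\to2^{-1/2}\beta_-$ strongly.
\item[(c)] Let $u,u',u''$ be regular, and let $\phi$ be the limit of $u$. Then $w=\langle u',u''\rangle_{\CC^4}*|x|^{-1}$ has a limit $w_\infty$ in $W^{1,\infty}$, and
\[
 c\,P_0^-(wu)\to\Big(0,\ \frac i2(\bm\sigma\cdot\nabla w_\infty)\phi\Big)\quad\text{in }\HH .
\]
\end{enumerate}
\end{lemma}

Part (c) identifies the limit in a commutator estimate of the kind used in \cite{Meng} to obtain the power $c^{-4}$.

\begin{proof}
(a) Let $y=(\D-c^2)u$. Since $\D^2=c^4-c^2\Delta$, we have $\|\nabla u\|^2=2\langle u,y\rangle+c^{-2}\|y\|^2$. Also $\|y\|\le\|(\D_0-c^2)u\|+2Z\|\nabla u\|$. This gives the first bound, and the second follows by operator monotonicity. The third follows from $V\ge0$ and
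\[
 (2c^2+V)\beta_-u=-ic\,\beta_-\bm\alpha\cdot\nabla u-\beta_-(\D_0-c^2)u .
\]
For a regular sequence, $y$ is bounded. Since $|\D-c^2|\ge\frac13\min(|\nabla|^2,c|\nabla|)$, the frequencies above $N$ contribute at most $C/\min(N,c)$ to $\|\nabla u\|$. So convergence in $\HH$ implies convergence in $H^1$.

(b) We have $c^{-2}\D_gu\to\beta u$ for $u\in H^1$. Hence $c^{-2}\D_g\to\beta$ in the strong resolvent sense. By \eqref{eq:DD} the spectra avoid a fixed neighbourhood of $0$, and the claim follows.

(c) The convergence of $w$ follows from (a) and \eqref{eq:conv}. We have $(\D_0-c^2)(wu)=-ic(\bm\alpha\cdot\nabla w)u+O(1)$ in $\HH$. Therefore
\[
 c\,P_0^-(wu)=c^2(c^2+|\D_0|)^{-1}P_0^-\big(i(\bm\alpha\cdot\nabla w)u+O(1/c)\big),
\]
and we apply (b) twice.
\end{proof}

\begin{lemma}\label{lem:weight}
Fix $\kappa_0>0$, and let $c$ be large and $\alpha$ small. Let $\gamma\in\Gamma_q$, $0\le\nu\le c^2-\kappa_0$, $u\in H^1$ and $(\D_\gamma-\nu)u=y$. Then
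\[
 \|\xi u\|_{H^1}\le C\big(\|u\|_{H^1}+\|\xi y\|\big).
\]
\end{lemma}

\begin{proof}
Let $y'=y+Vu-\alpha W_\gamma u$. Then $\D(\xi u)=\nu\xi u+\xi y'-ic(\bm\alpha\cdot\nabla\xi)u$. We take squared norms, use $\operatorname{Re}\langle\xi u,i(\bm\alpha\cdot\nabla\xi)u\rangle=0$, and divide by $c^2$. This gives
\[
 \kappa_0\|\xi u\|^2+\|\nabla(\xi u)\|^2\le2\|\xi u\|\|\xi y'\|+2c^{-2}\|\xi y'\|^2+2\|u\|^2 .
\]
Hence $\|\xi u\|_{H^1}\le C(\|\xi y'\|+\|u\|)$. Split $\mu$ into a compactly supported part and a part of mass at most $\epsilon$. By Hardy's inequality and \eqref{eq:W},
\[
 \|\xi y'\|\le\|\xi y\|+C_\epsilon\|u\|_{H^1}+C(\alpha+\epsilon)\|\xi u\|_{H^1}.
\]
For small $\alpha$ and $\epsilon$, the last term is absorbed.
\end{proof}

\end{document}
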